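\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmdef}[theorem]{Theorem-Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\ISp}{I^{\mathsf{FPF}}}
\newcommand{\G}{\mathfrak{G}^{\mathsf{Sp}}}
\newcommand{\GP}{G\hspace{-0.2mm}P}
\newcommand{\DSp}{D^{\mathsf{Sp}}}
\newcommand{\lf}{\ell_{\mathsf{FPF}}}
\newcommand{\cov}{\lessdot_F}
\newcommand{\Asc}{\mathrm{Asc}}
\newcommand{\D}{\partial^{(\beta)}}
\newcommand{\Db}{\bar\partial^{(\beta)}}
\newcommand{\uu}{\mathfrak{u}}

\begin{document}

\title{A short proof of the transition formula for\\ symplectic Grothendieck polynomials}
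\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The symplectic Grothendieck polynomials of Wyser and Yong are $K$-theory
representatives for the closures of the symplectic orbits in the flag variety.
Marberg and Pawlowski established a transition formula for these polynomials
by a long case analysis. We give a short proof of the full formula, whose main
step compares two chains in Bruhat order with the same endpoints. We also give
a direct proof of their theorem identifying the Grassmannian stable limits with
$K$-theoretic Schur $P$-functions.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix an even integer $n>0$. The complex symplectic group has finitely many orbits
on the variety of complete flags in $\CC^n$, one for each fixed-point-free
involution $z$ of $\{1,2,\dots,n\}$. Wyser and Yong \cite{WY} found polynomial
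representatives for the $K$-theory classes of the orbit closures. In the
normalization of \cite{MP1}, these are the \emph{symplectic Grothendieck
polynomials} $\G_z\in\ZZ[\beta][x_1,x_2,\dots]$.

Ordinary Grothendieck polynomials, which play the same role for Schubert
varieties, satisfy transition equations due to Lascoux \cite{Lascoux} and Lenart
\cite{Lenart}; see \cite{Marberg,Weigandt} for the double versions. Marberg and
Pawlowski \cite[Theorem 3.8]{MP2} discovered a symplectic counterpart, describing
multiplication by $(1+\beta x_j)(1+\beta x_k)$ when $(j,k)$ is a cycle of the
indexing involution. It lifts a cohomological formula of Hamaker, Marberg, and
Pawlowski \cite{HMP3}, and it underlies the recent bumpless pipe dream formula of
Hamaker and Weigandt \cite{HW}.

Our main purpose is to give a simpler proof of this identity, which appears below
as Theorem~\ref{main-thm}. The only earlier proof we know is the original one.
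It starts from the longest involution and shows that every length-decreasing
divided difference carries one instance of the formula to another. Both sides are
sums over subsets of certain index sets, and one has to follow how these sets
change and which terms cancel. This takes seven cases, several with subcases,
about half of which are obtained by symmetry.

We keep the downward induction of \cite{MP2} and its base case, and the identities
we use in the inductive step are among those that occur there. Two observations
replace the case analysis. First, the induction needs only one ascent of each
involution. This ascent can be chosen so that at most one side of the formula
changes by more than a relabeling, and up to symmetry such a change is always of
the same kind. Second, that change can be handled without computing the new index
set. The terms on each side correspond to saturated chains, as in Lenart's formula
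\cite{Lenart}, and two increasing chains with the same endpoints and the same
number of steps are either both saturated or both not. Our use of this fact is a
form of the lifting property of Bruhat order, which for fixed-point-free
involutions is part of the theory of Rains and Vazirani \cite{RV}. We need none of
that theory: the only facts about $\G_z$ that we quote are the divided difference
rules in Theorem-Definition~\ref{def-thm}.

The other main result of \cite{MP2} says that the stable limit of $\G_z$ is one of
the $K$-theoretic Schur $P$-functions of Ikeda and Naruse \cite{IN} when $z$ is
FPF-Grassmannian. We reprove this as Theorem~\ref{grass-thm}, using Lagrange
interpolation in place of the isobaric operators and stabilization results
employed in \cite{MP2}.

Section~\ref{prelim-sect} fixes notation and recalls the polynomials $\G_z$.
The transition formula is proved in Section~\ref{tr-sect}.
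Section~\ref{stable-sect}, which does not depend on Section~\ref{tr-sect},
treats the stable limits.

\section{Preliminaries}\label{prelim-sect}

Nothing in this section is new. Let $\PP=\{1,2,3,\dots\}$, and write
$[a,b]=\{e\in\PP: a\le e\le b\}$ and $[n]=[1,n]$.

\subsection{Involutions}

Let $s_d=(d,d+1)$ and $\Theta=s_1s_3s_5\cdots$. For even $n$, let $\ISp_n$ be the
set of fixed-point-free involutions of $\PP$ that agree with $\Theta$ outside
$[n]$, and let $\ISp_\infty=\bigcup_n\ISp_n$. An \emph{arc} of $z\in\ISp_\infty$
is a set $\{a,z(a)\}$, and an \emph{ascent} is an integer $d$ with $z(d)<z(d+1)$.
If $d$ is an ascent then $\{d,d+1\}$ is not an arc, so $s_d$ fixes $z(d)$ and
$z(d+1)$. The only element of $\ISp_n$ with no ascent $d<n$ is $n\cdots321$.
For a transposition $t$ we abbreviate $z^t=tzt$.

The \emph{length} of $z$ is
$\lf(z)=|\{(a,b): z(a)>z(b)<a<b\}|$. If $z\in\ISp_n$ and $\ell(z)$ denotes the
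number of inversions of $z$ as a permutation of $[n]$, then
\begin{equation}\label{length-eq}
\ell(z)=2\lf(z)+n/2 .
\end{equation}
Indeed, $(a,b)\mapsto(z(b),z(a))$ fixes the $n/2$ inversions with $z(b)=a$ and
exchanges those with $z(b)<a$ and those with $z(b)>a$.

\subsection{Divided difference operators}

Permutations act on $\ZZ[\beta][x_1,x_2,\dots]$ by permuting the $x$-variables.
Put $X_i=1+\beta x_i$ and $x\oplus y=x+y+\beta xy$, so that
$X_iX_j=1+\beta(x_i\oplus x_j)$. Define
\[
\partial_d f=\frac{f-s_df}{x_d-x_{d+1}},\qquad
\D_d f=\partial_d(X_{d+1}f),\qquad
\Db_d f=\D_d f+\beta f=X_d\,\partial_d f .
\]
All three operators commute with multiplication by $s_d$-invariant polynomials.
It is immediate that
\begin{equation}\label{comm-eq}
\D_d(X_df)=X_{d+1}\Db_df
\qquad\text{and}\qquad
\Db_d(X_{d+1}f)=X_d\D_df .
\end{equation}

\subsection{Symplectic Grothendieck polynomials}

\begin{thmdef}[{\cite{WY}; \cite[Theorem 3.10 and Proposition 3.11]{MP1}}]
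\label{def-thm}
The \emph{symplectic Grothendieck polynomials} $\G_z$ for $z\in\ISp_\infty$ are
the unique polynomials such that
$\G_{n\cdots321}=\prod_{a<b,\ a+b\le n}(x_a\oplus x_b)$ for all even $n$ and
\[
\D_d\G_z=\begin{cases}
\G_{s_dzs_d}&\text{if }d+1\ne z(d)>z(d+1),\\
-\beta\,\G_z&\text{otherwise.}
\end{cases}
\]
\end{thmdef}

We regard the \emph{symplectic Rothe diagram} as a set of unordered pairs:
\[
\DSp(z)=\{\{a,b\}: a\ne b,\ a<z(b),\ b<z(a)\}.
\]
The involution $z$ is \emph{$\Sp$-dominant} if $\{a,b\}\in\DSp(z)$ implies
$\{a',b'\}\in\DSp(z)$ whenever $a'\le a$, $b'\le b$, and $a'\ne b'$.
The following is \cite[Theorem 3.8]{MP1}; we include a proof for completeness.

\begin{lemma}\label{dom-lem}
If $z$ is $\Sp$-dominant then $\G_z=\prod_{\{a,b\}\in\DSp(z)}(x_a\oplus x_b)$.
\end{lemma}

\begin{proof}
We use downward induction on $|\DSp(z)|$ within $\ISp_n$. The case $z=n\cdots321$
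holds by definition. Otherwise, let $d<n$ be the first ascent of $z$, and put
$c=z(d)$ and $y=s_dzs_d$. Since $s_d$ reverses only the pair $d,d+1$, the definition
gives $\DSp(y)=s_d\DSp(z)\sqcup\{\{d,c\}\}$.

We have $z(a)>c$ for all $a\in[d+1]\setminus\{d\}$. Hence $\DSp(z)$ contains every
pair $\{a,b\}$ with $a\le d+1$ and $b\le c$, except $\{d,c\}$ and $\{d+1,c\}$.
In particular, for $b\notin\{d,d+1\}$, if it contains $\{d,b\}$ then it contains
$\{d+1,b\}$; the converse holds by dominance. So $\DSp(z)$ is $s_d$-invariant and
$y$ is $\Sp$-dominant. Now apply $\D_d$ to the product formula for $\G_y$, using
$\D_d(x_d\oplus x_c)=1$.
\end{proof}

\section{Transition equations}\label{tr-sect}

After describing the relevant Bruhat covers, we state the transition formula,
interpret its terms as chains, and carry out the induction.

\subsection{Bruhat covers}

Write $y\cov z$ if $z=y^t$ for a transposition $t$ and $\lf(z)=\lf(y)+1$.
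The next lemma is essentially \cite[Proposition 4.9]{HMP3}.

\begin{lemma}\label{cover-lem}
Let $z\in\ISp_\infty$ and $t=(a,b)$ with $a<b$.
\begin{enumerate}
\item[(a)] We have $\lf(z^t)>\lf(z)$ if and only if $z(a)<z(b)$.
\item[(b)] Suppose at least one of $z(a)$, $z(b)$ lies outside $[a,b]$. Then
$z\cov z^t$ if and only if both lie outside $[a,b]$, $z(a)<z(b)$, and no $e$
satisfies $a<e<b$ and $z(a)<z(e)<z(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $z(a)=b$ then $z^t=z$ and there is nothing to prove. Otherwise $t$ fixes $z(a)$
and $z(b)$, and $z^t$ takes these two values in the opposite order, so it is enough
to treat the case $z(a)<z(b)$. For $\pi\in S_n$ with $\pi(a)<\pi(b)$, counting
inversions gives $\ell(\pi t)=\ell(\pi)+1+2\nu(\pi)$, where $\nu(\pi)$ is the number
of $e$ with $a<e<b$ and $\pi(a)<\pi(e)<\pi(b)$. Take $n$ large and apply this to
$z$ and to $tz=(zt)^{-1}$. By \eqref{length-eq},
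\begin{equation}\label{jump-eq}
\lf(z^t)=\lf(z)+1+\nu(z)+\nu(tz).
\end{equation}
This proves (a). If $z(a)$ and $z(b)$ are both outside $[a,b]$ then
$\nu(tz)=\nu(z)$. If exactly one of them is inside, then that one is counted by
$\nu(tz)$. This proves (b).
\end{proof}

When $t=s_d$ both $\nu$-terms in \eqref{jump-eq} vanish. Thus $z\cov z^{s_d}$
exactly when $d$ is an ascent, and with $s=s_d$ the defining rules become
\begin{equation}\label{rule-eq}
\D_d\G_z=\begin{cases}\G_{z^s}&\text{if }z^s\cov z,\\ -\beta\,\G_z&\text{otherwise,}\end{cases}
\qquad
\Db_d\G_z=\begin{cases}\G_{z^s}+\beta\,\G_z&\text{if }z^s\cov z,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Symplectic transitions}

For the rest of Section~\ref{tr-sect}, let $v\in\ISp_\infty$ have a marked arc
$\{j<k\}$. Define
\[
\begin{aligned}
\Asc^-(v)&=\{i<j: v\cov v^{(i,j)}\}=\{i_1<i_2<\dots<i_p\},\\
\Asc^+(v)&=\{l>k: v\cov v^{(k,l)}\}=\{l_1>l_2>\dots>l_q\}.
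\end{aligned}
\]
If $v\in\ISp_n$ and $k\le n$, then Lemma~\ref{cover-lem}(b) shows that
$\Asc^+(v)\subseteq[n+1]$. Let the symbols $\uu_{ab}$ act linearly on the right by
$\G_z\uu_{ab}=\G_{(a,b)z(a,b)}$, and set
\[
\begin{aligned}
\Pi^-(v)&=\G_v\cdot(1+\beta\uu_{i_1j})(1+\beta\uu_{i_2j})\cdots(1+\beta\uu_{i_pj}),\\
\Pi^+(v)&=\G_v\cdot(1+\beta\uu_{kl_1})(1+\beta\uu_{kl_2})\cdots(1+\beta\uu_{kl_q}).
\end{aligned}
\]

\begin{theorem}[{Marberg and Pawlowski \cite[Theorem 3.8]{MP2}}]\label{main-thm}
For every $v\in\ISp_\infty$ and every arc $\{j<k\}$ of $v$,
\[
(1+\beta x_j)(1+\beta x_k)\,\Pi^-(v)=\Pi^+(v).
\]
\end{theorem}

The following example shows the one step of the proof that is more than a relabeling.

\begin{example}
Let $v=532614$ with marked arc $\{4,6\}$, and let $w=s_3vs_3=546213$ with marked arc
$\{3,6\}$. Then $\Asc^-(v)=\{1,3\}$ and $\Asc^-(w)=\{1,2\}$, so
\[
\begin{aligned}
\Pi^-(w)&=\G_{546213}+\beta\G_{645231}+\beta\G_{564312}+\beta^2\G_{654321},\\
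\Pi^-(v)&=(\G_{532614}+\beta\G_{546213})+\beta(\G_{632541}+\beta\G_{645231}).
\end{aligned}
\]
The operator $\Db_3$ sends the first two terms of $\Pi^-(w)$ to the two groups in
$\Pi^-(v)$ and kills the others.
\end{example}

For any set $A=\{a_1<\dots<a_m\}\subseteq[j-1]$, define
\begin{equation}\label{chain-eq}
z_0=v,\qquad z_h=z_{h-1}^{(a_h,j)}\quad(1\le h\le m),\qquad v_A=z_m .
\end{equation}
In this notation $\Pi^-(v)=\sum_{A\subseteq\Asc^-(v)}\beta^{|A|}\G_{v_A}$.

\begin{lemma}\label{chain-lem}
We have $A\subseteq\Asc^-(v)$ if and only if $z_0\cov z_1\cov\cdots\cov z_m$.
\end{lemma}

\begin{proof}
Suppose $a<j$, $z(j)\notin[a,j]$, and $z\cov y=z^{(a,j)}$. By
Lemma~\ref{cover-lem}(b), the value $y(j)=z(a)$ is again outside $[a,j]$. Moreover,
for $a<e<j$ we have $y(e)=z(e)$, and this number is less than $y(j)$ exactly when it
is less than $z(j)$. Applying Lemma~\ref{cover-lem}(b) once more, we see that for
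$a<b<j$ we have $y\cov y^{(b,j)}$ if and only if $z\cov z^{(b,j)}$.
Since $v(j)>j$, it follows by induction that if $z_0\cov\cdots\cov z_{h-1}$, then
$z_{h-1}\cov z_h$ if and only if $a_h\in\Asc^-(v)$.
\end{proof}

The sums $\Pi^-(v)$ and $\Pi^+(v)$ only involve the arcs within the respective sets
\[
L=\bigcup_{a\le j,\ v(a)\le k}\{a,v(a)\}
\qquad\text{and}\qquad
R=\bigcup_{b\ge k,\ v(b)\ge j}\{b,v(b)\}.
\]
The arcs outside $L\cup R$ are those nested strictly inside or around $\{j,k\}$.

\begin{proposition}\label{step-prop}
Let $d$ be an ascent of $v$. Put $s=s_d$ and $w=v^s$, and mark the arc
$\{s(j)<s(k)\}$ of $w$.
\begin{enumerate}
\item[(a)] If $\{d,d+1\}\not\subseteq L$ then $\D_d\Pi^-(w)=\Pi^-(v)$.
\item[(b)] If $d+1=j$ then $\Db_d\Pi^-(w)=\Pi^-(v)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Here $s$ is increasing on $L$. This gives the forward implication in
\[
a\le j\text{ and }v(a)\le k\iff s(a)\le s(j)\text{ and }s(v(a))\le s(k).
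\]
The converse could fail only if $(j,a)$ or $(k,v(a))$ were equal to $(d,d+1)$.
But then the right side would say that $v(d+1)\le v(d)$, which is false.
So $s$ is an increasing bijection from $L$ to the corresponding set for $w$,
matching up the arcs and the marked arcs. By Lemma~\ref{cover-lem}(b), the set
$\Asc^-(v)$ is determined by the relative order of the endpoints of the arcs in $L$.
Hence $\Asc^-(w)=s(\Asc^-(v))$, and $w_{s(A)}=(v_A)^s$ for $A\subseteq\Asc^-(v)$.
Lemma~\ref{chain-lem} gives $\lf(w_{s(A)})=\lf(w)+|A|=\lf(v_A)+1$, so
$\D_d\G_{w_{s(A)}}=\G_{v_A}$. Now sum over $A$.

(b) Let $A\subseteq[j-2]$ and define $z_0,\dots,z_m$ by \eqref{chain-eq}. The
corresponding sequence for $w$ is $z_0^s,\dots,z_m^s$, so there are two paths with
$m+1$ steps from $v$ to $w_A$:
\[
\begin{array}{ccccccc}
w=z_0^s&\longrightarrow&z_1^s&\longrightarrow&\cdots&\longrightarrow&z_m^s=w_A\\[2pt]
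\uparrow&&&&&&\uparrow\\[2pt]
v=z_0&\longrightarrow&z_1&\longrightarrow&\cdots&\longrightarrow&z_m=v_A.
\end{array}
\]
By Lemma~\ref{cover-lem}(a), a step $z\to z^{(a,j)}$ in the bottom row increases
length if and only if $z(a)<z(j)$, and the step above it does so if and only if
$s(z(a))<s(z(j))$. These conditions agree, since $\{z(a),z(j)\}=\{j-1,j\}$ would
force $a=j-1$.

Suppose $v_A\cov w_A$. As also $v\cov w$, the total change in length is the same
along both rows. If one row consists of covers, then the other makes $m$ increasing
steps with total increase $m$, so it consists of covers too. Together with
Lemma~\ref{chain-lem}, applied to $w$ and to $v$, this shows that
\[
A\subseteq\Asc^-(w)\text{ and }v_A\cov w_A
\iff
A\cup\{d\}\subseteq\Asc^-(v).
\]
Since $d\in\Asc^-(v)$ and $w_A=v_{A\cup\{d\}}$, it follows from \eqref{rule-eq} that
\[
\Db_d\Pi^-(w)=\sum_{A\subseteq\Asc^-(v)\setminus\{d\}}
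\beta^{|A|}\left(\G_{v_A}+\beta\,\G_{v_{A\cup\{d\}}}\right)=\Pi^-(v).\qedhere
\]
\end{proof}

\begin{corollary}\label{step-cor}
Keep the notation of Proposition~\ref{step-prop}.
\begin{enumerate}
\item[(a)] If $\{d,d+1\}\not\subseteq R$ then $\D_d\Pi^+(w)=\Pi^+(v)$.
\item[(b)] If $d=k$ then $\Db_d\Pi^+(w)=\Pi^+(v)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose an even $N$ larger than every index involved, with $v\in\ISp_N$.
The preceding proof uses the polynomials only through \eqref{rule-eq}, so it is valid
for formal linear combinations of elements of $\ISp_N$, with \eqref{rule-eq}
defining the operators. Conjugation by the reversal $a\mapsto N+1-a$ of $[N]$
preserves $\lf$ by \eqref{length-eq}. It therefore preserves $\cov$ and
\eqref{rule-eq}, with $d$ replaced by $N-d$. It exchanges $\Pi^-$ with $\Pi^+$ and
$L$ with $R\cap[N]$, so it turns the proposition into the corollary.
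\end{proof}

These identities suffice because we are free to choose the ascent.

\begin{lemma}\label{choice-lem}
If $n\cdots321\ne v\in\ISp_n$ and $k\le n$, then $v$ has an ascent $d<n$ such that
$d+1=j$, or $d=k$, or $\{d,d+1\}\not\subseteq L\cup R$.
\end{lemma}

\begin{proof}
If some $a<j$ has $v(a)<k$, let $d$ be the largest one. Then $v(d)<k\le v(d+1)$,
and either $d+1=j$ or the arc through $d+1$ surrounds $\{j,k\}$. If some $b$ with
$k<b\le n$ has $v(b)>j$, let $d+1$ be the smallest one. Then $v(d)\le j<v(d+1)$, and
either $d=k$ or the arc through $d$ surrounds $\{j,k\}$. If neither $a$ nor $b$
exists, then $(L\cup R)\cap[n]=\{j,k\}$ and any ascent $d<n$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Fix an even $n$. We prove the theorem for all $v\in\ISp_n$ and all arcs with
$k\le n$, by downward induction on $\lf(v)$.

If $v=n\cdots321$ then $j+k=n+1$, and Lemma~\ref{cover-lem} gives
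$\Asc^-(v)=\varnothing$ and $\Asc^+(v)=\{n+1\}$. The involution $y=v^{(k,n+1)}$
differs from $v$ on $[n]$ only in that $y(j)=n+1$ and $y(k)=n+2$, so $\DSp(y)$
consists of $\{j,k\}$ and the pairs with sum at most $n$. By Lemma~\ref{dom-lem},
\[
\Pi^+(v)=\G_v+\beta\,\G_y=\bigl(1+\beta(x_j\oplus x_k)\bigr)\G_v=X_jX_k\Pi^-(v).
\]

Otherwise, take $d$ as in Lemma~\ref{choice-lem} and let $s=s_d$ and $w=v^s$.
By induction,
\begin{equation}\label{ind-eq}
X_{s(j)}X_{s(k)}\Pi^-(w)=\Pi^+(w).
\end{equation}
Apply $\Db_d$ to this equation if $d=k$, and apply $\D_d$ if not. We claim that the
result is
\[
\begin{aligned}
X_jX_k\,\Db_d\Pi^-(w)&=\D_d\Pi^+(w)&&\text{if $d+1=j$, in which case $d\notin R$},\\
X_jX_k\,\D_d\Pi^-(w)&=\Db_d\Pi^+(w)&&\text{if $d=k$, in which case $d+1\notin L$},\\
X_jX_k\,\D_d\Pi^-(w)&=\D_d\Pi^+(w)&&\text{if $\{d,d+1\}\not\subseteq L\cup R$}.
\end{aligned}
\]
The first two lines follow from \eqref{comm-eq}. For the third, recall that $d$ is
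an ascent, so $d\in\{j,k\}$ would give $\{d,d+1\}\subseteq R$ and $d+1\in\{j,k\}$
would give $\{d,d+1\}\subseteq L$. Thus $s$ fixes $j$ and $k$, and $\D_d$ commutes
with the first two factors in \eqref{ind-eq}. By Proposition~\ref{step-prop} and
Corollary~\ref{step-cor}, each line says that $X_jX_k\Pi^-(v)=\Pi^+(v)$.
\end{proof}

\section{Stable limits}\label{stable-sect}

For $z\in\ISp_\infty$, let $(21)^m\times z$ be the involution obtained by shifting
all arcs of $z$ up by $2m$ and adding the arcs $\{1,2\},\dots,\{2m-1,2m\}$.
The \emph{stable limit} of $\G_z$ is the coefficientwise limit
$\GP^{\Sp}_z=\lim_{m\to\infty}\G_{(21)^m\times z}$.

\subsection{$K$-theoretic Schur $P$-functions}

Write $f(x_1,\dots,x_N)$ for the result of setting $x_b=0$ in $f$ for all $b>N$,
and let $x\ominus y=(x-y)/(1+\beta y)$. If $\lambda$ is a strict partition with $r$
parts, then Ikeda and Naruse's power series $\GP_\lambda$ is determined by
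\begin{equation}\label{gp-eq}
\GP_\lambda(x_1,\dots,x_N)=\sum_{c}\ \prod_{i=1}^r\Biggl(x_{c_i}^{\lambda_i}
\prod_{b\in[N]\setminus\{c_1,\dots,c_i\}}\frac{x_{c_i}\oplus x_b}{x_{c_i}\ominus x_b}\Biggr)
\end{equation}
for $N\ge r$, where $c=(c_1,\dots,c_r)$ runs over the sequences of distinct elements
of $[N]$. This is \cite[Definition 2.1]{IN} with equal terms collected. It agrees
with the generating function for shifted set-valued tableaux by
\cite[Theorem 9.1]{IN}.

\subsection{Grassmannian involutions}

Delete from $z\in\ISp_\infty$ each arc $\{a<b\}$ such that $e<z(e)$ for all $a<e<b$.
Following \cite{HMP5}, call $z$ \emph{FPF-Grassmannian} if the surviving arcs are
$\{\phi_i,n+i\}$ for $i\in[r]$, where $1\le\phi_1<\dots<\phi_r\le n$. Here $n$ need
not be even. The \emph{symplectic shape} of such an involution is
$\lambda^{\Sp}(z)=(n-\phi_1,\dots,n-\phi_r)$ \cite[Lemma 4.16]{HMP5}.

\begin{theorem}[{Marberg and Pawlowski \cite[Theorem 4.17]{MP2}}]\label{grass-thm}
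Every FPF-Grassmannian $z\in\ISp_\infty$ satisfies
$\GP^{\Sp}_z=\GP_{\lambda^{\Sp}(z)}$.
\end{theorem}

We deduce this from an exact formula. Given $1\le\phi_1<\dots<\phi_r<n$, let
$z_{\phi,n}$ be the involution that has the arcs $\{\phi_i,n+i\}$ and pairs off the
remaining positive integers consecutively: the first with the second, the third
with the fourth, and so on.

\begin{lemma}\label{grass-lem}
If $z=z_{\phi,n}$ then
\[
\G_z=\sum_c\ \prod_{i=1}^r\Biggl(\ \prod_{b=\phi_i+1}^n(x_{c_i}\oplus x_b)
\prod_{b\in[\phi_i]\setminus\{c_1,\dots,c_i\}}\frac{x_{c_i}\oplus x_b}{x_{c_i}\ominus x_b}\Biggr),
\]
where $c$ runs over the sequences of distinct integers with $c_i\in[\phi_i]$.
\end{lemma}

\begin{proof}
As in \cite{HMP5,MP2}, we start from $\phi=(1,\dots,r)$. The diagram of this
involution consists of the pairs $\{a<b\}$ with $a\le r$ and $b\le n$, so by
Lemma~\ref{dom-lem} its polynomial is
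$P=\prod_{i=1}^r\prod_{b=i+1}^n(x_i\oplus x_b)$.
If $\phi_i=d$, and $d+1<n$ is not an entry of $\phi$, then
$z_{\phi,n}(d)>n\ge z_{\phi,n}(d+1)$, so applying $\D_d$ increases $\phi_i$ by one.
Therefore
\[
\G_z=\Delta_1\Delta_2\cdots\Delta_rP,
\qquad\text{where }\Delta_i=\D_{\phi_i-1}\cdots\D_{i+1}\D_i .
\]

If $g$ is symmetric in $x_{i+1},\dots,x_{\phi_i}$, then
\[
\partial_{\phi_i-1}\cdots\partial_i\,g
=\sum_{e=i}^{\phi_i}(i,e)\Biggl(\frac{g}{\prod_{b=i+1}^{\phi_i}(x_i-x_b)}\Biggr),
\]
where $(i,i)$ is the identity. Indeed, both sides are linear over the polynomials
symmetric in $x_i,\dots,x_{\phi_i}$, which reduces us to the case where $g$ is a
power of $x_i$, and that case is Lagrange's formula for an iterated divided
difference. Taking $g=X_{i+1}\cdots X_{\phi_i}f$, where $f$ has the same symmetry,
gives
\[
\Delta_if=\sum_{e=i}^{\phi_i}(i,e)\,(f/Q_i),
\qquad\text{where }Q_i=\prod_{b=i+1}^{\phi_i}(x_i\ominus x_b).
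\]
The result is symmetric in $x_i,\dots,x_{\phi_i}$, so we may use this formula for
$i=r,\dots,1$ in turn, starting with $P$. We obtain
\[
\G_z=\sum_{e_1,\dots,e_r}\frac{\sigma_r(P)}{\sigma_1(Q_1)\cdots\sigma_r(Q_r)},
\qquad\text{where }e_i\in[i,\phi_i]\text{ and }\sigma_i=(1,e_1)\cdots(i,e_i).
\]
Put $c_i=\sigma_r(i)=\sigma_i(i)$. As $e_i$ varies, $c_i$ runs over
$[\phi_i]\setminus\{c_1,\dots,c_{i-1}\}$. Moreover, $\sigma_i$ maps $[i+1,\phi_i]$
onto $[\phi_i]\setminus\{c_1,\dots,c_i\}$ and $\sigma_r$ maps $[i+1,n]$ onto
$[n]\setminus\{c_1,\dots,c_i\}$. So this is the stated sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{grass-thm}]
No deleted arc of $z$ passes over a right endpoint. The deleted arcs therefore span
disjoint intervals, so they pair off their endpoints consecutively. If $\phi_r=n$,
then since no deleted arc passes over $n+1$, we may count $\{n,n+r\}$ among these
consecutive pairs and discard $\phi_r$; this only removes a zero from
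$\lambda=\lambda^{\Sp}(z)$. Thus $z=z_{\phi,n}$ with all $\lambda_i=n-\phi_i>0$.
If $r=0$ then $z=\Theta$ and both sides are $1$, so assume $r>0$.

Fix $N\ge r$. Replacing $z$ by $(21)^m\times z$ adds $2m$ to $n$ and to each
$\phi_i$, so it is enough to show that
$\G_z(x_1,\dots,x_N)=\GP_\lambda(x_1,\dots,x_N)$ when $\phi_1\ge N$.
In Lemma~\ref{grass-lem}, substitute $tx_b$ for $x_b$ for all $b>N$ and let $t\to0$.
Each ratio $(x_{c_i}\oplus x_b)/(x_{c_i}\ominus x_b)$ is regular at $t=0$, with
value $1$ if $c_i\le N<b$. The product $\prod_{b=\phi_i+1}^n(x_{c_i}\oplus x_b)$
becomes $x_{c_i}^{\lambda_i}$ if $c_i\le N$ and $0$ otherwise. What remains is
\eqref{gp-eq}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{HMP3}
Z. Hamaker, E. Marberg, and B. Pawlowski,
Transition formulas for involution Schubert polynomials,
\emph{Selecta Math.} \textbf{24} (2018), 2991--3025.

\bibitem{HMP5}
Z. Hamaker, E. Marberg, and B. Pawlowski,
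Fixed-point-free involutions and Schur $P$-positivity,
\emph{J. Comb.} \textbf{11} (2020), 65--110.

\bibitem{HW}
Z. Hamaker and A. Weigandt,
Symplectic bumpless pipe dreams,
preprint (2026), arXiv:2611.34697.

\bibitem{IN}
T. Ikeda and H. Naruse,
$K$-theoretic analogues of factorial Schur $P$- and $Q$-functions,
\emph{Adv. Math.} \textbf{243} (2013), 22--66.

\bibitem{Lascoux}
A. Lascoux,
Transition on Grothendieck polynomials,
in \emph{Physics and Combinatorics, 2000 (Nagoya)}, World Scientific, 2001, 164--179.

\bibitem{Lenart}
C. Lenart,
A $K$-theory version of Monk's formula and some related multiplication formulas,
\emph{J. Pure Appl. Algebra} \textbf{179} (2003), 137--158.

\bibitem{Marberg}
E. Marberg,
Classical double Grothendieck transitions,
preprint (2025), arXiv:2512.19045.

\bibitem{MP1}
E. Marberg and B. Pawlowski,
$K$-theory formulas for orthogonal and symplectic orbit closures,
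\emph{Adv. Math.} \textbf{372} (2020), 107299; arXiv:1906.00907.

\bibitem{MP2}
E. Marberg and B. Pawlowski,
On some properties of symplectic Grothendieck polynomials,
\emph{J. Pure Appl. Algebra} \textbf{225} (2021), 106463; arXiv:1906.01286.

\bibitem{RV}
E. M. Rains and M. J. Vazirani,
Deformations of permutation representations of Coxeter groups,
\emph{J. Algebraic Combin.} \textbf{37} (2013), 455--502.

\bibitem{Weigandt}
A. Weigandt,
Bumpless pipe dreams and alternating sign matrices,
\emph{J. Combin. Theory Ser. A} \textbf{182} (2021), 105470.

\bibitem{WY}
B. J. Wyser and A. Yong,
Polynomials for symmetric orbit closures in the flag variety,
\emph{Transform. Groups} \textbf{22} (2017), 267--290.

\end{thebibliography}

\end{document}
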